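\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\MM}{{\cal M}}
\newcommand{\ds}{\not\!\partial\,}
\begin{document}
\begin{center}
{\Large\bf Composite Higgs doublets with dynamical CP-violation:\\
exact phase diagram and bounds on the spectrum.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Higgs doublets bound by CP-invariant four-quark forces are studied at
leading order in $1/N_c$. For two doublets made of top and bottom quarks,
with arbitrary formfactors, Yukawa constants and cut-off, the search for
the vacuum reduces to a convex problem. This gives the exact domain of
dynamical CP-violation, excludes metastable vacua and settles the question
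of charge stability. The method also gives three-generation models whose
only vacua have prescribed quark masses and a prescribed complex CKM matrix.
In the large-log limit, for any number of doublets and arbitrary real Yukawa
matrices, dynamical CP-violation requires two neutral scalars with
$\mu_1^2+\mu_2^2\le 4m_t(m_c+m_u)$. The best coefficient in the limit of a
strong quark mass hierarchy is found to be $\kappa\approx2.44$.
\end{abstract}

\section{Introduction.}

Strong four-quark forces can bind quarks and antiquarks into Higgs doublets
\cite{BHL}. With two doublets the vacuum may violate CP although all
couplings are real \cite{Lee}. Andrianov, Andrianov and Yudichev \cite{AAY}
realized this possibility by means of vertices with derivatives. They assumed
a neutral vacuum and took two special sets of Yukawa constants. In the
large-log approximation they found a complex solution close to a plane in the
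space of couplings. The construction was extended in \cite{AAYR}. It was then
noticed \cite{AAR} that for proportional top and bottom couplings the solution
is degenerate with charge-breaking ones, and this was taken as an argument
against the CP-violating phase.

For local vertices, the alignment of top and bottom condensates was examined
in \cite{HK}. Valenzuela \cite{Val} found no spontaneous CP-violation with the
third generation alone. With three generations and two doublets he obtained
the CKM phase, using an expansion in quark masses, but the additional scalars
came out too light. For elementary doublets, spontaneous CP-violation is known
to bound some scalar masses at the electroweak scale \cite{Neb,MNQ}.

We go beyond these results in two ways. First, we solve the two-doublet vacuum
problem globally, without the large-log approximation and without assuming
neutrality. Second, we prove that very light scalars are unavoidable in the
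large-log limit, whatever the number of doublets and the Yukawa matrices, and
we determine how heavy they can be. The whole paper is at leading order in
$1/N_c$, with constant vacuum fields and without gauge loops.

Three of our tools are borrowed. The description of doublets by their
bilinears is standard \cite{Iv}. Convexity in a squared order parameter has
been used for the Hubbard model \cite{BLS} and for the Eliashberg equations
\cite{Rens}. The real basis in which only two doublets have v.e.v.\ appears
in \cite{BFSS}.

\section{Quark model with arbitrary formfactors.}

Take $N_g$ generations of quarks and $n$ auxiliary doublets $H_k$, with
$\widetilde H_k=i\tau_2H_k^*$. The Euclidean lagrangian is
\be
\begin{split}
{\cal L}={}&i\bar q_L\ds q_L+i\bar u_R\ds u_R+i\bar d_R\ds d_R
+\frac{N_c\Lambda^2}{8\pi^2}\sum_{k,l}K_{kl}H_k^\dagger H_l\\
&+i\sum_k\left(\bar q_L\widetilde H_kY^u_ku_R+\bar q_LH_kY^d_kd_R+h.c.\right).
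\end{split}\label{lag}
\ee
The formfactors $Y^f_k(\tau)$, $f=u,d$, are real $N_g\times N_g$ matrices,
polynomial in $\tau=-\partial^2/\Lambda^2$. Momenta are cut off at $\tau=1$.
The matrix $K$ is real, symmetric and positive, and elimination of the $H_k$
gives an attractive four-quark interaction with couplings $a=K^{-1}$. Since
all coefficients are real, (\ref{lag}) is invariant under CP, which acts as
$H_k\to H_k^*$.

The model of \cite{AAY} has $n=2$, $N_g=1$ and
\be
Y^u_k=g_{t,k}\varphi_k,\quad Y^d_k=g_{b,k}\varphi_k,\qquad
\varphi_1=1,\quad\varphi_2=\sqrt3\,(1-2\tau).\label{src}
\ee
We write $Y_k=Y_k^u\oplus Y_k^d$. For matrices,
$\langle A,B\rangle=\tr A^\dagger B$ and $\|A\|^2=\langle A,A\rangle$, and
$\tr(A)^2$ means the trace of $A^2$.

\section{Higgs sector and charge stability.}

Put $\Lambda=1$ and omit the overall factor $N_c/8\pi^2$. The quark
determinant gives the potential
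\begin{gather}
V=\sum_{k,l}K_{kl}H_k^\dagger H_l-\int_0^1d\tau\,\tau
\ln\det\left(1+\frac{\MM^\dagger\MM}{\tau}\right),\label{pot}\\
\MM=\Bigl(\sum_k\widetilde H_k\otimes Y^u_k,\ \sum_kH_k\otimes Y^d_k\Bigr).
\nonumber
\end{gather}
For two doublets introduce
\be
X_{kl}=\re H_k^\dagger H_l,\qquad \eta=\im H_1^\dagger H_2,\qquad
w=\det(H_1,H_2).
\ee
The determinant of the Gram matrix $\Gamma_{kl}=H_k^\dagger H_l$ equals
$|w|^2$, so that
\be
\det X=\eta^2+|w|^2.\label{orb}
\ee
Every real symmetric $X\ge0$ and every $\eta,w$ obeying (\ref{orb}) occur.
A vacuum is neutral if $w=0$. A neutral vacuum violates CP if $\eta\ne0$.

In this section and the next we require
\be
(Y_1^f)^TY_2^f=(Y_2^f)^TY_1^f,\qquad f=u,d.\label{R}
\ee
This is no restriction for one generation, and it admits a complex CKM matrix
for three. It implies
\be
\MM^\dagger\MM=\begin{pmatrix}G_u&-wC\\-w^*C^T&G_d\end{pmatrix},\qquad
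\begin{aligned}
G_f&=\sum_{k,l}X_{kl}(Y_k^f)^TY_l^f\ge0,\\
C&=(Y_1^u)^TY_2^d-(Y_2^u)^TY_1^d.
\end{aligned}
\ee
Set $G(X)=G_u\oplus G_d$ and $Z=(\tau+G_u)^{-1/2}C(\tau+G_d)^{-1/2}$.
The formula for a block determinant splits the potential as $V={\cal F}+W$,
where
\begin{align}
{\cal F}(X)&=\tr KX-\int_0^1d\tau\,\tau\ln\det\bigl(1+G(X)/\tau\bigr),\\
W&=-\int_0^1d\tau\,\tau\ln\det\bigl(1-|w|^2Z^TZ\bigr).
\end{align}
Because $\tau+\MM^\dagger\MM>0$, the eigenvalues of $|w|^2Z^TZ$ lie in
$[0,1)$. Hence $W\ge0$. At fixed $X$ it increases strictly with $|w|$, unless
$C\equiv0$.

The matrix $G$ is linear in $X$ and $\ln\det$ is concave. Therefore
${\cal F}$ is convex on the cone $X\ge0$. It attains its minimum, since
$K>0$ and the integral grows only logarithmically. It is strictly convex
provided that
\be
G(X)\equiv0\quad\mbox{only for the real symmetric matrix}\quad X=0.\label{N}
\ee
In that case the minimizer $X_*$ is unique.

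Now consider any local minimum of $V$. The potential depends only on
$\Gamma$, and $(H_1,H_2)=U\sqrt\Gamma$ with $U$ unitary. So every small change
of $\Gamma\ge0$ can be produced by a small change of the fields. If
$C\not\equiv0$ and $w\ne0$, raising $|\eta|$ at fixed $X$ lowers $|w|$ and
hence $V$. Thus $W=0$ at the minimum.

Any nearby $X'\ge0$ can then be reached with $W$ still zero. If $w=0$, take
$\eta'=\pm\sqrt{\det X'}$ with the sign of $\eta$. If $w\ne0$, so that
$C\equiv0$, keep $\eta'=\eta$. It follows that $X$ is a local minimum of
${\cal F}$, and by convexity a global one. Since $V\ge{\cal F}$ everywhere,
we have proved:

\medskip\noindent{\bf I.} {\it For two doublets obeying (\ref{R}), every local
minimum of $V$ is global. If $C\not\equiv0$, every minimum is neutral. If
(\ref{N}) also holds, the vacuum is unique up to gauge transformations and CP,
with $X=X_*$ and $\eta=\pm\sqrt{\det X_*}$.}\medskip

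For $C\equiv0$ all solutions of (\ref{orb}) with $X=X_*$ are degenerate, and
the neutral ones are among them. This is the degeneracy seen in \cite{AAR};
see \cite{Nishi} for its relation to custodial symmetry. In the model
(\ref{src}),
\[
C=(g_{t,1}g_{b,2}-g_{t,2}g_{b,1})\,\varphi_1\varphi_2 .
\]
Any departure from proportional Yukawa constants therefore selects the neutral
vacuum, and the objection of \cite{AAR} does not apply to it.

Charge stability fails for three doublets. Take $N_g=1$,
$Y^u=(1,\tau,\tau^3)$ and $Y^d=gY^u$. The off-diagonal block of
$\MM^\dagger\MM$ vanishes, so $V={\cal F}(X)$. Here $X$ is the Gram matrix of
three vectors in $\mathbb R^4$, that is, any nonnegative $3\times3$ matrix.
The six products $Y_k^uY_l^u$ are independent, so ${\cal F}$ is strictly
convex. Given any $X>0$, we can choose $K$ to make it stationary, by
(\ref{Pi}) below, and it is then the minimizer. Neutral fields give rank at
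most two, so all global minima break charge.

\section{Exact domain of dynamical CP-violation.}

Return to two doublets and assume (\ref{N}). The gradient of ${\cal F}$ is
$K-\Pi(X)$, where
\be
\Pi_{kl}(X)=\int_0^1d\tau\,\tau\,
\tr\left[Y_k^TY_l\,\bigl(\tau+G(X)\bigr)^{-1}\right].\label{Pi}
\ee
This matrix is positive. It is continuous on the closed cone, because
$0<\tau(\tau+G)^{-1}\le1$. The necessary and sufficient conditions for a
minimum of a convex function on this cone are
\be
K-\Pi(X_*)\ge0,\qquad\bigl(K-\Pi(X_*)\bigr)X_*=0.\label{gap}
\ee
These replace the mass-gap equations. By (\ref{orb}), the neutral vacuum
violates CP exactly when $X_*>0$, and then (\ref{gap}) reads $K=\Pi(X_*)$.

For $X>0$ the second differential is
\be
d^2{\cal F}=\int_0^1d\tau\,\tau\,\tr\bigl((\tau+G)^{-1}G(\delta X)\bigr)^2.
\ee
It is finite, as are the higher ones, since
$\pm G(\delta X)\le{\rm const}\cdot G(X)$. It is positive by (\ref{N}). So
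$\Pi$ has a nonsingular Jacobian, and it is one-to-one because the minimizer
is unique. Uniqueness, together with the growth of ${\cal F}$ at infinity,
also makes $X_*$ continuous in $K$.

If (\ref{N}) fails, then $G(X_0)\equiv0$ for some $X_0\ne0$. A CP-violating
minimum has $X>0$, and stationarity along $X_0$ forces $\tr KX_0=0$. We obtain
the whole phase diagram:

\medskip\noindent{\bf II.} {\it Under (\ref{R}) and (\ref{N}), the vacuum is
symmetric if and only if $K\ge\Pi(0)$. The neutral vacuum violates CP if and
only if $K=\Pi(X)$ for some $X>0$. These couplings form an open set, onto which
$\Pi$ maps the positive matrices diffeomorphically. For all other $K$ the
electroweak symmetry is broken and CP is conserved. All transitions are
continuous. Without (\ref{N}), CP-violating minima are confined to a plane of
couplings.}\medskip

For one generation, (\ref{N}) says that the ratio $Y_1^f(\tau):Y_2^f(\tau)$
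takes at least three values as $f$ and $\tau$ vary. Local top and bottom
vertices supply only two, in agreement with \cite{Val}. Any nonconstant ratio
of formfactors is sufficient.

Let us apply this to (\ref{src}) with $g_{t,k}=1$ and $g_{b,k}=0$. (The choice
$g_{b,k}=1$ merely doubles $\Pi$.) As in \cite{AAY}, put $K=1-\Delta$,
$d_1=\sqrt3\Delta_{11}-\Delta_{12}$ and $d_2=\Delta_{22}-\sqrt3\Delta_{12}$.
Write $G_u=p_0+p_1\tau+p_2\tau^2$. The condition $X>0$ means $p_0>0$ and
$p_1^2<4p_0p_2$. Since $\sqrt3\varphi_1-\varphi_2=2\sqrt3\,\tau$, the
CP-violating phase is exactly the image of this cone under
\be
\Delta_{11}=I_0,\quad d_1=2\sqrt3\,I_1,\quad\sqrt3\,d_1+d_2=12I_2,\qquad
I_j=\int_0^1\frac{\tau^jG_u\,d\tau}{\tau+G_u}.
\ee
Near the polycritical point, $p_j=O(\epsilon)$. Up to terms
$O(\epsilon^2\ln\epsilon)$,
\[
I_0=p_0\ln\frac1{p_0}+p_1+\frac{p_2}2,\quad
I_1=p_0+\frac{p_1}2+\frac{p_2}3,\quad
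I_2=\frac{p_0}2+\frac{p_1}3+\frac{p_2}4 .
\]
Put $h=\sqrt3\,d_1-2d_2$, and let $m^2=p_0$ be the squared dynamical mass.
Then $p_1=h-6m^2$ and $p_2=\frac{\sqrt3}2d_1-\frac32h+6m^2$. With the cut-off
restored, the phase is described by
\be
m^2\left(\ln\frac{\Lambda^2}{m^2}-3\right)=\Delta_{11}-\frac{\sqrt3\,d_1+h}4,
\qquad(h-3m^2)^2+3m^4<2\sqrt3\,d_1m^2 .
\ee
On the plane $h=0$ the first relation reproduces the mass found in \cite{AAY}.
The second gives the boundary of the phase. When all $\Delta_{kl}$ are of one
order, the relative width of the phase around the plane is of order
$\ln^{-1/2}(\Lambda^2/m^2)$.

Next take three generations and local vertices. Let $D_u,D_d$ be any positive
diagonal mass matrices. Let ${\cal V}$ be any unitary matrix that cannot be
made real by rephasing, and put $E=\diag(1,e^{i\pi/4},e^{i\pi/2})$. Define
real Yukawa matrices by
\be
v(Y_1^u-iY_2^u)=ED_u,\qquad v(Y_1^d+iY_2^d)=E{\cal V}D_d .
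\ee
These are the mass matrices at $H_1=(0,v)$, $H_2=(0,iv)$, and their CKM matrix
is ${\cal V}$. For each of them $M^\dagger M$ is real, which is (\ref{R}). The
three phases in $E$ give three different ratios $Y_1^u:Y_2^u$, so (\ref{N})
holds. Also $v^2C=D_u\im(E^2{\cal V})D_d\ne0$. Choosing $K=\Pi(v^2\mathbf1)$
and using I and II, we find:

\medskip\noindent{\bf III.} {\it At any cut-off, any nonzero quark masses and
any CP-violating CKM matrix arise from a CP-invariant two-doublet interaction.
Up to gauge transformations, its only local minima are the required vacuum and
its CP image.}

\section{Second Variation and Bounds on the Light States.}

We now drop (\ref{R}), allow any $n$ and take $N_g=3$. At leading order in
$L=\ln(\Lambda^2/m_t^2)$ the quark loop gives \cite{BHL,AAYR}
\be
{\cal L}_{eff}=\frac{N_cL}{16\pi^2}\Bigl[\|\partial_\mu\MM\|^2+
\tr(\MM^\dagger\MM)^2+\sum_{k,l}Q_{kl}H_k^\dagger H_l\Bigr].\label{LL}
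\ee
The real symmetric matrix $Q$ measures the distance from the polycritical
point. From now on $Y_k$ stands for $Y_k(0)$. We assume that these matrices are
linearly independent, so that every doublet has a kinetic term in (\ref{LL}).
This excludes the special cases of \cite{AAY}, where CP-violation is itself
subleading in $L$.

Consider a neutral CP-violating local minimum $H_k=(0,\chi_k)$, and put
$M=\sum_k\chi_kY_k=M_u\oplus M_d$. The singular values of $M$ are the six quark
masses. We choose units with $\|M\|=1$ and write
\[
\sigma_f=\|M_f\|^2,\qquad\sigma=\sum_{q\ne t}m_q^2 .
\]
The squared neutral masses are the eigenvalues of the second-order part of the
potential relative to $\|\delta M\|^2$. The direction $iM$ is the Goldstone
mode. Let $\mu_1\le\mu_2$ be the two lowest masses in its orthogonal
complement.

CP-violation means that no phase makes $M$ real. Choosing the phase so that
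$\tr M^TM\ge0$, we have
\[
M=aA+ibB,\qquad a\ge b>0,\qquad a^2+b^2=1,
\]
where $A,B$ are orthonormal real combinations of the $Y_k$. Restrict the fields
to $z_1A+z_2B$ and set $X_{kl}=\re z_k^*z_l$. Since
$|z_1^*z_2|^2=X_{11}X_{22}$, the quartic term is a quadratic form in $X$:
\be
\begin{split}
\Phi(X)={}&X_{11}^2\tr(A^TA)^2+X_{22}^2\tr(B^TB)^2+4X_{12}^2\tr(A^TB)^2\\
&+2X_{11}X_{22}\left[\|A^TB\|^2+\|AB^T\|^2-\tr(A^TB)^2\right]\\
&+4X_{12}\left[X_{11}\tr A^TAA^TB+X_{22}\tr B^TBA^TB\right].
\end{split}\label{Phi}
\ee
The mass term is linear in $X$. Because $ab\ne0$, the entries of $X$ are local
coordinates modulo the overall phase. Stationarity therefore removes all terms
linear in $\delta X$. The second-order part of the potential is
$\Phi(\delta X)$, and stability requires $\Phi\ge0$ on all symmetric matrices.

Take the unit vector $F=bA-iaB$, for which $\langle M,F\rangle=0$. The
variation $\delta M=F$ gives $\delta X=\diag(2ab,-2ab)$. The variation
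$\delta M=iF$ gives $\delta X_{12}=1$ and no diagonal entries. Denote the two
values of $\Phi$ by $T_1$ and $T_2$. The two directions are orthonormal and
orthogonal to the Goldstone mode, so the min--max principle gives
\be
\mu_1^2\le T_1,\qquad\mu_1^2+\mu_2^2\le T_1+T_2 .\label{mm}
\ee

To estimate these numbers, let $\wedge^2N$ denote the matrix of $2\times2$
minors of $N$. Then $\tr(N^\dagger N)^2=\|N\|^4-2\|\wedge^2N\|^2$. In each
sector $f$, with the index suppressed,
$\wedge^2(z_1A+z_2B)=z_1^2P+2z_1z_2R+z_2^2S$ with real $P,R,S$. Its squared
norm is
\begin{multline*}
X_{11}^2\|P\|^2+X_{22}^2\|S\|^2+4X_{11}X_{22}\|R\|^2
+(4X_{12}^2-2X_{11}X_{22})\langle P,S\rangle\\
+4X_{12}\bigl(X_{11}\langle P,R\rangle+X_{22}\langle R,S\rangle\bigr).
\end{multline*}
With $\nu=\langle M_d,F_d\rangle=-\langle M_u,F_u\rangle$ we get
\begin{align}
T_1&=8(\re\nu)^2+8a^2b^2\sum_f\left(4\|R_f\|^2-\|P_f+S_f\|^2\right),
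\label{T1}\\
T_2&=8(\im\nu)^2-8\sum_f\langle P_f,S_f\rangle .
\end{align}
We also have
\be
\wedge^2M_f^*=a^2P_f-b^2S_f-2iabR_f,\qquad
\wedge^2F_f=b^2P_f-a^2S_f-2iabR_f .\label{wedge}
\ee

The Schwarz inequality gives $|\nu|^2\le\sigma_f\|F_f\|^2$ in both sectors.
Averaging the $d$ and $u$ inequalities with weights $\sigma_u$ and $\sigma_d$
yields $|\nu|^2\le\sigma_u\sigma_d$. By (\ref{wedge}),
$4a^2b^2\|R_f\|^2\le\|\wedge^2M_f\|^2$. Hence
\be
T_1+8a^2b^2\sum_f\|P_f+S_f\|^2\le8\sum_{q<q'}m_q^2m_{q'}^2\le8\sigma .
\label{B1}
\ee

For the sum, multiplying out (\ref{wedge}) and using $a^2+b^2=1$ gives the
identity
\be
T_1+T_2=8|\nu|^2+\sum_f\left[8\re\langle\wedge^2M_f^*,\wedge^2F_f\rangle
-16a^2b^2\|P_f+S_f\|^2\right].
\ee
Let $F'$ be $F_f$ in the unitary bases that make $M_f^*$ diagonal and
nonnegative. By the Cauchy--Binet formula,
\[
8\left|\langle\wedge^2M_f^*,\wedge^2F_f\rangle\right|
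=8\Bigl|\sum_{i<j}m_im_j(F'_{ii}F'_{jj}-F'_{ij}F'_{ji})\Bigr|
\le4\lambda_f\|F_f\|^2,
\]
where $\lambda_u=m_t(m_c+m_u)$ and $\lambda_d=m_b(m_s+m_d)$. The last step
uses $2|xy|\le|x|^2+|y|^2$. Thus
$T_1+T_2\le4\lambda_u\|F_u\|^2+(4\lambda_d+8\sigma_d)\|F_d\|^2$. Since
$\|F\|=1$, we have proved:

\medskip\noindent{\bf IV.} {\it For any number of doublets and any Yukawa
matrices in (\ref{LL}), a neutral CP-violating minimum has two physical neutral
scalars with}
\begin{gather}
\mu_1^2\le8\sum_{q\ne t}m_q^2,\nonumber\\
\mu_1^2+\mu_2^2\le4\max\left\{m_t(m_c+m_u),\;
m_b(m_s+m_d)+2(m_b^2+m_s^2+m_d^2)\right\}.\label{bound}
\end{gather}
For the observed masses the first entry of the maximum is the larger. With
$m_t=173$, $m_b=4.2$ and $m_c=1.3$ GeV, the bounds on $\mu_1$ and $\mu_2$ are
about $12$ and $30$ GeV.

The scale $m_tm_c$ cannot be lowered, and its best coefficient can be found in
the hierarchical limit $\sigma/(m_tm_c)\to0$. For this we need the charged
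direction as well. Take two full doublets with $Y_1=A$ and $Y_2=B$. Without
(\ref{R}), the diagonal blocks of $\MM^\dagger\MM$ acquire the terms
$\pm i\eta(A_f^TB_f-B_f^TA_f)$. Using (\ref{orb}) we find
\be
\tr(\MM^\dagger\MM)^2=\Phi(X)+|w|^2\left(2\|C\|^2-\|A^TB-B^TA\|^2\right).
\label{ch}
\ee
At a minimum the bracket must be nonnegative.

Consider a sequence of minima with $\sigma/(m_tm_c)\to0$. Pass to a subsequence
along which $a,b,A,B$ converge and $(T_1+T_2)/(m_tm_c)\to\theta$. We may assume
$\theta>0$. By (\ref{B1}), $0\le T_1\le8\sigma$. The part of the second
variation along $e^{i\phi}F$ that depends on $\phi$ is
$2\re[e^{2i\phi}\tr(M^\dagger F)^2]$. In the bases that diagonalize $M$,
therefore,
\[
T_2-T_1=-4\re\sum_{i,j}m_im_jF_{ij}F_{ji}.
\]
Orthogonality to $M$ gives $m_t^2|F_{tt}|^2\le\sigma$. So only the $tc$ and
$tu$ terms exceed $O(\sigma)$. If $\alpha$ and $\beta$ are the limiting squared
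norms of the top row and the top column of $F$, it follows that
\be
\theta\le8\sqrt{\alpha\beta}.\label{th}
\ee

In particular $\alpha\beta>0$. In the limit $\|\wedge^2F_u\|^2\ge\alpha\beta$,
whereas $\wedge^2M_u\to0$. By (\ref{wedge}) their difference, after conjugating
$M_u$, is $(a^2-b^2)(P_u+S_u)$. Thus $P_u+S_u$ stays away from zero, and
(\ref{B1}) forces $b\to0$. The limiting $A$ then has rank one. After real
rotations its only nonzero entry is $A_{tt}=1$, and
\[
B_u=\begin{pmatrix}0&p^T\\r&N\end{pmatrix},\qquad|p|^2=\alpha,\quad|r|^2=\beta .
\]
Put $\gamma_u=\|N\|^2$ and $\gamma_d=\|B_d\|^2$, so that
$\alpha+\beta+\gamma_u+\gamma_d=1$. The form (\ref{Phi}) becomes
\[
\Phi=X_{11}^2+2(\alpha+\beta)X_{11}X_{22}+X_{22}^2\tr(B^TB)^2
+4\,(r^TNp)\,X_{12}X_{22}.
\]
It is nonnegative only if $r^TNp=0$ and $\tr(B^TB)^2\ge(\alpha+\beta)^2$. The
first condition implies $|Np|^2/\alpha+|N^Tr|^2/\beta\le\gamma_u$. Moreover
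\[
\tr(B_u^TB_u)^2=\alpha^2+\beta^2+2|Np|^2+2|N^Tr|^2+\tr(N^TN)^2 .
\]
In (\ref{ch}) we have $\|C\|^2\le\gamma_d$ and $\|A^TB-B^TA\|^2=2\alpha$.
Stability therefore requires
\be
(\alpha+\beta)^2\le\min(\alpha,\beta)^2+
\bigl(\max(\alpha,\beta)+\gamma_u\bigr)^2+\gamma_d^2,\qquad\gamma_d\ge\alpha .
\label{st}
\ee

At fixed $\alpha,\beta$ the right side of the first inequality is convex in
$\gamma_d$. It suffices to examine the endpoints $\gamma_u=0$ and
$\gamma_d=\alpha$. At the first, and at the second with $\beta\le\alpha$, we get
$(1-\alpha-\beta)^2\ge2\alpha\beta$. This gives
$8\sqrt{\alpha\beta}\le8-4\sqrt2<2.35$. In the remaining case $\alpha\le1/3$ and
$\alpha+\beta\le\sqrt{2\alpha^2+(1-2\alpha)^2}$. By (\ref{th}),
$\theta\le\kappa$ in all cases, where
\be
\kappa=8\max_{0\le\alpha\le1/3}
\left[\alpha\left(\sqrt{6\alpha^2-4\alpha+1}-\alpha\right)\right]^{1/2}
\approx2.44 .\label{kappa}
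\ee

This value is approached with two doublets. Take the maximizing
$\alpha\approx0.21$. Choose $\beta$ slightly below its bound and $\gamma_d$
slightly above $\alpha$, so that both inequalities (\ref{st}) are strict. Let
$A$ be the diagonal matrix of quark masses, and let the only nonzero entries of
$B$ be
\[
B_{tc}=\sqrt\alpha,\quad B_{ct}=\sqrt\beta,\quad B_{cu}=\sqrt{\gamma_u},\quad
B_{bs}=\sqrt{\gamma_d}.
\]
The last line of (\ref{Phi}) vanishes, and the coefficient of $X_{12}^2$ is
$8\sqrt{\alpha\beta}\,m_tm_c$. For small $\sigma$ the form $\Phi$ is positive
definite, and the bracket in (\ref{ch}) is positive. Choose $Q$ so that
$X=\diag(a^2,b^2)$ is stationary. This point is then the global minimum. The
mode $iF$ is an eigenmode, with squared mass $8\sqrt{\alpha\beta}\,m_tm_c$. Of
the other two eigenvalues, one is at most $T_1=O(b^2)$ and one is at least
$4\tr(M^\dagger M)^2\approx4m_t^2$. For $b\ll m_c$ the masses $m_t,m_c$ are
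asymptotically those of $A$, and the mode $iF$ is the second lightest. Hence:

\medskip\noindent{\bf V.} {\it For neutral CP-violating minima of (\ref{LL})
with $\sigma/(m_tm_c)\to0$, one has
$\limsup(\mu_1^2+\mu_2^2)/(m_tm_c)\le\kappa$. The constant $\kappa$ cannot be
reduced, even for $\mu_2^2$ alone and for global minima with two
doublets.}\medskip

To summarize, at leading order in $1/N_c$:\medskip\\
a). The two-doublet top--bottom model has an exactly determined, open
CP-violating phase whenever (\ref{N}) holds. It has no metastable vacua, and
its vacuum is neutral unless $C\equiv0$.\medskip\\
b). With three generations, any quark masses and any complex CKM matrix can be
produced by the global vacuum.\medskip\\
c). In the large-log limit this kind of CP-violation always brings two neutral
scalars far below the electroweak scale. Adding doublets cannot remove them.
\medskip

The bounds IV and V concern the action (\ref{LL}). We have not estimated the
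corrections in $1/L$ and $1/N_c$ or those from gauge loops. At a realistic
cut-off these may exceed the bounds themselves. A model with spontaneous
CP-violation and no such light scalars must obtain their masses from these
corrections or from fields absent in (\ref{LL}).

\end{document}
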